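# Nonlinear instability of embedded solitons in the general fifth-order KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formal perturbation theory predicts that embedded solitons of the general Hamiltonian fifth-order Korteweg–de Vries (KdV) equation are semi-stable. We prove the unstable half of this prediction. The soliton is assumed to be transversal and to have no non-zero embedded eigenvalues. A perturbation of size $O(\delta^{1/2})$ that lowers the momentum by a small amount $\delta$ then leaves a fixed neighbourhood of the soliton within time $O(1/\delta)$. Solutions that never leave radiate almost all of their excess momentum, but an increase of momentum does not by itself prevent escape. Both assumptions are verified for explicit solitons on an open set of coefficients. These solitons are spectrally stable and nonlinearly unstable.

## 1. Introduction

An embedded soliton is a localized travelling wave whose speed equals the phase speed of a linear wave. Such solitons occur at isolated speeds in fifth-order KdV equations [1, 2] and in optical models [3, 4], and their existence is still an active subject [5, 6]. Yang, Malomed and Kaup [4] argued that they are semi-stable: a surplus of momentum is radiated away, while a deficit grows.

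This picture was developed by Yang [7] near an integrable equation and by Pelinovsky and Yang [8] for second-harmonic generation. For the general Hamiltonian fifth-order KdV equation, Tan, Yang and Pelinovsky [9] derived the velocity law
$$\frac{dc}{dt}=-\beta\,(c-c_{\rm ES})^2 \tag{1.1}$$
and supported it by simulations. The derivation is a multiple-scale expansion without an estimate of the remainder. To our knowledge, neither half of semi-stability has been proved for this equation.

Instability without unstable eigenvalues is known for critical KdV solitons [10] and, under spectral assumptions, for Schrödinger vortices [11]. Those methods do not apply directly here. Radiation leaves the soliton in both directions, and one wavenumber has the soliton's speed as its group velocity, so exponential weights give no decay. Moreover, the radiation interacts with itself through a quadratic, quasilinear term.

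In this article we prove nonlinear instability, with an escape time no longer in order than that predicted by (1.1), under fewer spectral assumptions than in [9]. We do not justify (1.1) itself, and our result on the stable side is conditional. We borrow Kato's smoothing identity [12], monotonicity formulae in the style of Martel and Merle [13], cubic corrections to almost conserved quantities [14], and the passage from resolvent bounds to time averages used in control theory [15]. Absence of embedded eigenvalues plays a similar role in recent work on asymptotic stability [16].

## 2. Bounded solutions of the linearized profile equation

The equation is
$$u_t+u_{xxx}+u_{xxxxx}+[N(u)]_x=0,\qquad N(u)=q(u)+\alpha_3u^3,\qquad q(u)=\alpha_0u^2+\alpha_1\big(uu_{xx}+\tfrac12u_x^2\big). \tag{2.1}$$
It conserves
$$P(u)=\int u^2,\qquad H(u)=\int \tfrac12u_{xx}^2-\tfrac12u_x^2+\tfrac{\alpha_0}3u^3-\tfrac{\alpha_1}2uu_x^2+\tfrac{\alpha_3}4u^4 .$$
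It is globally well posed in $H^s(\mathbb R)$ for every $s\ge2$, with continuous dependence on the data ([17], Theorem 1.1, its corollary and the remarks after them).

From now on $c>0$ is the fixed speed of the soliton. Define $k_r>1$ and $\kappa>0$ by $k_r^4-k_r^2=c=\kappa^4+\kappa^2$. An embedded soliton is an even solution $U\not\equiv0$ of
$$U''''+U''-cU+N(U)=0$$
that is $O(e^{-\kappa|x|})$ together with all its derivatives. The linearization is the symmetric operator
$$L=L_0+B,\qquad L_0=\partial^4+\partial^2-c,\qquad B=2\alpha_0U+3\alpha_3U^2+\alpha_1U''+\alpha_1\partial U\partial .$$
In the soliton frame, linear waves have frequency $\Omega(k)=k(k^4-k^2-c)$. Thus $\Omega(k_r)=0$ and $\Omega'(k_r)>0$.

The coefficients of $L$ converge exponentially, so $L\phi=0$ has a basis of solutions asymptotic to $e^{\pm\kappa x}$ and $e^{\pm ik_rx}$ as $x\to+\infty$. In particular, the $L^2$ kernel of $L$ is spanned by $U'$. Our first assumption is transversality.

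**(A1)** The equation $LW=U$ has no solution in $L^2$.

This is the linear form of the assumption in [9] that the tail amplitude of nonlocal waves has a simple zero at the soliton speed. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm.

**Lemma 1.** *Under (A1) there is an even function $W$ with*
$$LW=U,\qquad \langle U,W\rangle=0,\qquad W={\rm Re}\,(Ce^{ik_r|x|})+O(e^{-\kappa|x|/2}),$$
*where the expansion may be differentiated for $x\neq0$.*

*Proof.* The pairs $(W,\theta)$ with $W$ even and $LW=\theta U$ form a real three-dimensional space. Removing the growing mode is one linear condition. On the remaining subspace, the map to the tail coefficient $C\in\mathbb C$ is injective, by (A1) and because $U'$ is odd. So this subspace is two-dimensional and the map is bijective.

For two such pairs, Green's formula shows that $\theta_1\langle U,W_2\rangle-\theta_2\langle U,W_1\rangle$ equals $2(1-2k_r^2)$ times the Wronskian of their tails. This is non-zero when the pairs are independent. Hence $\theta$ and $\langle U,W\rangle$ are independent functionals, and we can prescribe the values $1$ and $0$. ∎

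## 3. Escape of perturbed embedded solitons

Our second assumption is also made in [9].

**(A2)** The operator $\partial L$ has no $L^2$ eigenvalue in $i\mathbb R\setminus\{0\}$.

Unlike [9], we assume neither spectral stability nor any condition on the multiplicity of the zero eigenvalue.

For a solution with data $u_0\in H^2$, $u_0\ne U$, put
$$d(t)=\inf_z\|u(t)-U(\cdot-z)\|_{H^2},\qquad \delta=P(U)-P(u_0),\qquad \eta=\|u_0-U\|_{H^2}^2+|\delta| .$$
We call $u$ *trapped* on $[0,T]$ if $d(t)\le d_0$ there, where $d_0$ is a small constant. The implicit function theorem then gives
$$u(x+\xi(t),t)=U(x)+v(x,t),\qquad \langle v,U'\rangle=0,$$
with $y(t):=\|v\|_{H^2}^2$ comparable to $d(t)^2$. Set $\|v\|_{\rm loc}=\|\langle x\rangle^{-1}v\|_{H^2}$, and let $\|v\|_{1,\rm loc}$ be the same norm with $H^1$. A bar denotes the time average over the interval under discussion.

**Theorem 1.** *Assume (A1) and (A2). There are $d_0,C_0>0$ such that the following holds for solutions trapped on $[0,T]$.*

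*(a) If $d(t_0)^2\ge C_0\eta$ for some $t_0\le T$, then $T\le t_0+C_0/d(t_0)^2$.*

*(b) For each $\Lambda\geq 1$ there are $\delta_\Lambda,C_\Lambda>0$ such that*
$$0<\delta\le\delta_\Lambda\ \text{ and }\ \|u_0-U\|_{H^2}^2\le\Lambda\delta\qquad\Longrightarrow\qquad T\le C_\Lambda/\delta .$$

*(c) If $u$ is trapped for all $t\ge0$, then $d(t)^2\le C_0\eta$. The averages over $[0,T]$ satisfy, uniformly as $\eta\to0$,*
$$\limsup_{T\to\infty}\Big(\overline{\|v\|_{\rm loc}^2}+\big|\overline{\|v\|^2}-(P(u_0)-P(U))\big|\Big)=o(\eta).$$

*(d) There are data arbitrarily close to $U$ in $H^2$, with $P(u_0)>P(U)$, that are not trapped for all $t\geq0$.*

Part (b) covers $u_0=U+\epsilon\phi$ for every $\phi\in H^2$ with $\langle U,\phi\rangle<0$ and all small $\epsilon>0$. In particular, **$U$ is orbitally unstable**.

All estimates below concern finite time intervals and have constants controlled by $H^2$ norms. By continuous dependence, we may therefore assume that $u$ is smooth. The constants in $\lesssim$ depend only on the equation and on $U$.

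### Basic identities

With $a=\xi'-c$, the remainder satisfies
$$v_t+\partial\big(L_0v+N(v)\big)=av_x+\rho_x,\qquad \rho=aU-Bv-3\alpha_3Uv^2 . \tag{3.1}$$
Pairing with $U'$ gives the first of the bounds
$$|a|\lesssim\|v\|_{1,\rm loc},\qquad \|\langle x\rangle^3\rho\|\lesssim\|v\|_{\rm loc},\qquad \|v_t+\partial L_0v\|_{H^{-3}}\lesssim\|v\|_{\rm loc}+y, \tag{3.2}$$
and the other two follow from it. Conservation of momentum reads
$$m(t):=-2\langle U,v\rangle=\delta+\|v\|^2 . \tag{3.3}$$
The functional $E=H-\frac c2P$ is conserved and has $U$ as a critical point, so $E(U+v)-E(U)=O(\eta)$. Expanding and interpolating, we get
$$|E(v)|\lesssim\eta+\|v\|_{1,\rm loc}^2,\qquad y\lesssim\|v\|^2+\eta\lesssim m+C\eta . \tag{3.4}$$
For a smooth bounded weight $g(x)$, Kato's identity is
$$\frac d{dt}\int gv^2=\int g'\big(5v_{xx}^2-3v_x^2-(c+a)v^2+2j_3\big)+\int g'''(v^2-5v_x^2)+\int g^{(5)}v^2+2\int gv\rho_x, \tag{3.5}$$
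where $j_3=\frac23\alpha_0v^3+\alpha_1v^2v_{xx}+\frac34\alpha_3v^4$. If $g$ has bounded derivatives, integration by parts shows that the last term is $O(\|v\|^2_{1,\rm loc})$. Taking $g=1$ and using (3.4), we obtain
$$y(t)\lesssim e^{C|t-t'|}\big(y(t')+\eta\big). \tag{3.6}$$

### Local decay

**Lemma 2.** *For each $\gamma>0$ there are $T_0,\epsilon_0>0$ with the following property. If $|J|\ge T_0$ and $y\le\epsilon_0$ on the concentric interval $3J$, then*
$$\int_J\|v\|_{\rm loc}^2\,dt\le\gamma\int_{3J}y\,dt .$$

*Proof.* Let $\mathcal A$ be $\partial L$ followed by the orthogonal projection onto $\{U'\}^\perp$. We claim that for all real $\tau$ and all complex $w\in H^2$ orthogonal to $U'$,
$$\|w\|_{1,\rm loc}^2\le\gamma\|w\|_{H^2}^2+C_\gamma\|(i\tau+\mathcal A)w\|_{H^{-3}}^2 . \tag{3.7}$$

Otherwise there are $w_n$, bounded in $H^2$, with $\|w_n\|_{1,\rm loc}=1$ and $(i\tau_n+\mathcal A)w_n\to0$ in $H^{-3}$. By compactness, a subsequence converges weakly to some $w\ne0$. Since $\tau_nw_n$ is bounded in $H^{-3}$, we may assume $\tau_n\to\tau$. Then $(i\tau+\partial L)w=\theta U'$ for some constant $\theta$.

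If $\tau\ne0$, (A2) gives $w=\theta U'/(i\tau)$. If $\tau=0$, then $Lw=\theta U$, and (A1) gives $\theta=0$. In both cases $w$ is a multiple of $U'$, so $w=0$. This contradiction proves (3.7).

By (3.1), $\|v_t+\mathcal Av\|_{H^{-3}}\lesssim y$. Take a cutoff $\chi(t)$ equal to $1$ on $J$, supported in $3J$, with $|\chi'|\lesssim|J|^{-1}$. Applying (3.7) to the time Fourier transform of $\chi v$ gives
$$\int\chi^2\|v\|_{1,\rm loc}^2\le\big(\gamma+C'_\gamma(T_0^{-2}+\epsilon_0)\big)\int_{3J}y .$$
Finally, (3.5) with $g=\arctan x$ gives
$$4\int\langle x\rangle^{-2}v_{xx}^2\le\frac d{dt}\int gv^2+C\|v\|_{1,\rm loc}^2 .$$
Multiply this by $\chi^2$, integrate in time, and rename $\gamma$. ∎

### Radiation at the resonant wavenumber

Let $\Pi$ be a Fourier multiplier with a real, even symbol $\Pi(k)\in C_c^\infty$. We take it equal to $1$ near $\pm k_r$ and supported where $|k|>1$ and $\Omega'(k)>0$. The resonant radiation at distance $r\geq1$ is measured by
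$$F_r(t)=\frac1r\int_{r/2\le|x|\le2r}(\Pi v)^2dx .$$
Fix an even $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$, and put $\zeta_r=\zeta(\cdot/r)$. Consider the regime
$$y\le\epsilon\ \text{ on an interval } I,\qquad K\le\epsilon|I|\le2K,\qquad K\geq1\text{ fixed},\qquad\epsilon\to0. \tag{3.8}$$
Let $R$ be the power of $2$ with $K\le R\epsilon^{1/2}<2K$. The next lemma is proved in Appendix A.

**Lemma 3.** *In the regime (3.8), uniformly over solutions and over $r\ge1$,*
$$\overline{\|v\|_{\rm loc}^2}+\overline{\|v\|_\infty^2}=o(\epsilon), \tag{3.9}$$
$$\overline{F_r}\lesssim\frac{\epsilon^2}K+\frac{\epsilon^{3/2}}r+\frac\epsilon{r^3}+o(\epsilon^2), \tag{3.10}$$
$$\overline{\langle q(v),\zeta_RW\rangle}=o(\epsilon). \tag{3.11}$$

The following proposition replaces the formal law (1.1). It says that a momentum defect of size $\epsilon$ cannot be sustained for much longer than $1/\epsilon$.

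**Proposition 4.** *For each $\gamma>0$ there are $K_\gamma,\epsilon_\gamma>0$ with the following property. If $y\le\epsilon\le\epsilon_\gamma$ on $I$ and $|I|\ge K_\gamma/\epsilon$, then $|\overline m|\le\gamma\epsilon$.*

*Proof.* By subdividing $I$, it suffices to prove $|\overline m|\lesssim\epsilon K^{-1/2}+o(\epsilon)$ in the regime (3.8). Write (3.1) as
$$v_t+G_x=0,\qquad G=Lv+N(v)+3\alpha_3Uv^2-a(U+v).$$
Put $\ell=|I|$ and
$$\varphi(x)=\int_{-\infty}^x(\zeta_RW-\theta\zeta_\ell),\qquad \theta=\frac{\int\zeta_RW}{\int\zeta_\ell}.$$
The tails of $W$ oscillate with zero mean. Hence $\theta=O(1/\ell)$ and $\varphi=O(1)$, and $\varphi$ is supported in $|x|\le2\ell$. Since $\frac d{dt}\langle v,\varphi\rangle=\langle G,\varphi'\rangle$ and $\|G\|_{H^{-2}}\lesssim\epsilon^{1/2}$, we get
$$\big|\overline{\langle G,\zeta_RW\rangle}\big|\lesssim(\epsilon/\ell)^{1/2}\le\epsilon K^{-1/2}. \tag{3.12}$$
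On the other hand, both properties of $W$ in Lemma 1 give
$$\langle G,\zeta_RW\rangle=-\frac m2+\langle v,[L,\zeta_R]W\rangle-a\langle v,\zeta_RW\rangle+\langle q(v),\zeta_RW\rangle+O\big(\|v\|_{\rm loc}^2+\epsilon^{3/2}\big). \tag{3.13}$$
The last two terms have average $o(\epsilon)$, by (3.9) and (3.11).

Let $\chi$ be a fixed smooth function supported in $\frac12\le|x|\le2$. Then $(1-\Pi)(\chi(x/r)e^{\pm ik_rx})$ is $O(r^{-2})$ in $L^2$, so
$$\Big|\int\chi(x/r)e^{\pm ik_rx}v\,dx\Big|\lesssim rF_r^{1/2}+r^{-2}\epsilon^{1/2}. \tag{3.14}$$
Up to an error $O(R^{-3/2})$ in $L^2$, the function $[L,\zeta_R]W$ equals $\zeta_R'(4W'''+2W')$. So the commutator term in (3.13) is $O(F_R^{1/2}+R^{-3/2}\epsilon^{1/2})$. By (3.10), its average is $O(\epsilon K^{-1/2})+o(\epsilon)$.

Next, write $\zeta_R=\zeta_1+\sum(\zeta_r-\zeta_{r/2})$, summing over $r=2,4,\dots,R$. Then (3.14), (3.10) and Minkowski's inequality give
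$$\Big(\overline{\langle v,\zeta_RW\rangle^2}\Big)^{1/2}\lesssim\epsilon^{1/2}+\sum_r\big(r\epsilon+r^{1/2}\epsilon^{3/4}+r^{-1/2}\epsilon^{1/2}\big)\lesssim K\epsilon^{1/2}.$$
Since $\overline{a^2}=o(\epsilon)$, the term $a\langle v,\zeta_RW\rangle$ has average $o(\epsilon)$. Comparing (3.12) with (3.13) completes the proof. ∎

### Persistence of the perturbation

Proposition 4 does not exclude brief excursions of $y$ to high values. These are excluded by the next lemma, proved in Appendix B.

**Lemma 5.** *Let $T_1$ be large and $d_0$ small. If $u$ is trapped on $[t-s_-,t+s_+]$, with $s_\pm\ge0$, then*
$$y(t)\lesssim y(t+s_+)+y(t-s_-)+\eta+C(T_1)\|v(t)\|_{\rm loc}^2+\int_{-s_-}^{s_+}\Big[\frac{y(t+s)}{(T_1+|s|)^{4/3}}+\frac{y(t+s)^{3/2}}{(T_1+|s|)^{2/3}}\Big]ds .$$
*The implicit constant is independent of $T_1$.*

### Proof of Theorem 1

Let $\gamma$ and $T_0$ be as in Lemma 2, and let $\tilde y(t)$ be the mean of $y$ over $[t,t+T_0]$. We first show that, for suitable constants, the following four conditions are incompatible:
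$$\epsilon\ge C_1\eta,\qquad t_0+\frac K\epsilon+T_0\le T,\qquad\tilde y(t_0)\ge\frac\epsilon2,\qquad\tilde y\le\epsilon\ \text{ on }\Big[0,t_0+\frac K\epsilon\Big]. \tag{3.15}$$

Suppose they hold, so that $\epsilon\lesssim d_0^2$. By (3.6) there is $C_2=C_2(T_0)\geq 1$ with
$$y\le C_2\epsilon\ \text{ on }[0,t_0+K/\epsilon+T_0],\qquad \tilde y\le C_2\eta\ \text{ on }[0,T_0].$$
If $C_1>2C_2$, it follows that $t_0>T_0$.

For $0\le s\le K/\epsilon$, apply Lemma 5 with $s_+=s$ and $s_-=\min(s,t_0)$. Average over $t\in[t_0,t_0+T_0]$ and use Lemma 2. This gives
$$\epsilon\lesssim\tilde y(t_0+s)+\tilde y(t_0-s_-)+\epsilon\Big[T_1^{-1/3}+C(T_1)\gamma+C_1^{-1}+C_2^{3/2}\epsilon^{1/2}(T_1+K/\epsilon)^{1/3}\Big].$$
We choose the constants in the order $T_1,\gamma,C_1,K,d_0$, so that the bracket is small. When $s\geq t_0$, the term $\tilde y(t_0-s_-)=\tilde y(0)\le C_2\epsilon/C_1$ can also be absorbed. Integration in $s$ yields
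$$\int_Iy\,dt\gtrsim K,\qquad I=\big[\max(0,t_0-K/\epsilon),\ t_0+K/\epsilon+T_0\big].$$
Here $K/\epsilon\le|I|\le3K/\epsilon$. But (3.4) and Proposition 4, applied with the bound $C_2\epsilon$, give
$$\int_Iy\,dt\lesssim K(C_2\gamma'+C_1^{-1}),$$
where $\gamma'$ is as small as we wish once $K$ is large and $d_0$ is small. This contradiction excludes (3.15).

*(a)* We may assume $T\ge t_0+T_0$. For large $C_0$, (3.6) gives $\epsilon_*:=\tilde y(t_0)\ge c(T_0)\,d(t_0)^2\ge C_1\eta$. Let $\tau_j$ be the first time at which $\tilde y\ge2^j\epsilon_*$, so that $\tau_0\le t_0$. Since (3.15) is impossible, either
$$\tau_{j+1}\le\tau_j+\frac K{2^{j+1}\epsilon_*}\qquad\text{or}\qquad T<\tau_j+\frac K{2^{j+1}\epsilon_*}+T_0 .$$
As $\tilde y$ is bounded, the second alternative eventually occurs. Hence $T\le t_0+T_0+K/\epsilon_*$. Enlarging $C_0$ gives (a).

*(b)* Here $\eta\le(\Lambda+1)\delta$. By (a), $y\le\epsilon:=C(\Lambda+1)\delta$ on $[0,T-1/\eta]$. By (3.3), $m\ge\delta$ at all times. Proposition 4 with $\gamma=\delta/(2\epsilon)$, a number depending only on $\Lambda$, then forces $T-1/\eta<K_\gamma/\epsilon$. Since $\eta\ge\delta$, this proves (b).

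*(c)* The bound on $d$ follows from (a). The statement about averages follows from (3.9), Proposition 4 and (3.3).

*(d)* For small $\sigma>0$, put $\delta_1=P(U)-P((1-\sigma)U)$ and
$$u_0=(1-\sigma)U+\delta_1^{1/2}\chi(x-3\ell),\qquad \chi\in C_c^\infty,\quad\|\chi\|^2=2 .$$
As $\ell\to\infty$, we have $\delta\to-\delta_1$ and $\eta\lesssim\delta_1$. If $u$ were trapped for all $t\geq0$, then $y\le\epsilon:=C\delta_1$ by (c).

Use (3.5) with a weight $g=g_0(x/\ell)$ that rises from $0$ to $1$ on $[\ell,2\ell]$. Its right-hand side is $O(\epsilon/\ell)$. For large $\ell$ we therefore have $\|v\|^2\ge\frac74\delta_1$, and so $m\ge\frac12\delta_1$, on $[0,K_\gamma/\epsilon]$. This contradicts Proposition 4 with $\gamma=1/(4C)$. ∎

## 4. Application to sech² solitons

Substitution shows that $U=A\,{\rm sech}^2(\kappa x/2)$ is an embedded soliton when
$$\alpha_1A=(\kappa/2)^2p,\qquad\alpha_0A=(\kappa/2)^4(120+6b-6p),\qquad\alpha_3A^2=(\kappa/2)^4(8p-120),$$
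where $b=4/\kappa^2$ and $p$ is a real parameter. These are the solutions of [1, 7]. The value $p=20$ gives the integrable Lax equation. The example simulated in [9] has $p=15$.

**Theorem 2.** *(a) Assumption (A1) holds unless $p=4j^2-10j+24$ for an integer $j\ge2$, that is, unless $p\in\{20,30,48,\dots\}$.*

*(b) For every $\kappa>0$ there is $\nu_0>0$, locally uniform in $\kappa$, such that $\partial L$ has no non-zero eigenvalue when $20-\nu_0<p<20$.*

The operator $\partial B$ is relatively compact, so any spectrum off the imaginary axis consists of eigenvalues. **The solitons in (b) are therefore spectrally stable, and Theorem 1 applies to them with no further assumption.** They correspond to an open set of coefficients $(\alpha_0,\alpha_1,\alpha_3)$. Indeed,
$$\frac{\alpha_3}{\alpha_1^2}=\frac{8p-120}{p^2},\qquad \frac{\alpha_0}{\alpha_1}=\frac{6+\frac32\kappa^2(20-p)}{p}$$
determine $p$ and then $\kappa$ locally.

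Rescale so that $U=S={\rm sech}^2x$, and put $k^2=b+4$. Then
$$L=\partial^4+b\partial^2-4k^2+(240+12b-8p)S+(18p-360)S^2+p\,\partial S\partial . \tag{4.1}$$
For a function $\phi$, set $f=\phi''+(12S-4)\phi$ and $w=S'\phi'-S''\phi$. Using $S''=4S-6S^2$ and $S'^2=4S^2(1-S)$, one checks that
$$w'=S'f,\qquad L\phi=f''+\big(k^2+(p-12)S\big)f+(p-24)w . \tag{4.2}$$

*Proof of (a).* Suppose $L\phi=S$ with $\phi\in L^2$. We may take $\phi$ even. Multiplying by $S'$ and integrating, we get
$$S'f'-S''f+\big(k^2+4+(p-24)S\big)w=\tfrac12S^2 .$$
In the variable $s=S$ this becomes
$$4s^2(1-s)w_{ss}-(4s-6s^2)w_s+\big(k^2+4+(p-24)s\big)w=\tfrac12s^2 .$$
The homogeneous solutions behave like $s^{1\pm ik/2}$ at $s=0$, whereas $w=o(s)$. Therefore $w=\sum_{j\ge2}w_js^j$, with
$$w_2=\frac1{2(k^2+4)},\qquad w_{j+1}=\frac{4j^2-10j+24-p}{4j^2+k^2}\,w_j .$$
Since $w$ is even and analytic in $x$, it is analytic in $s$ at $s=1$. The equation has no other finite singular point, so $w$ is entire in $s$. But the series has radius of convergence $1$ unless it terminates. ∎

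Part (b) is proved in Appendix C.

## 5. Conclusion

Under (A1) and (A2), an embedded soliton of the general Hamiltonian fifth-order KdV equation is orbitally unstable. A small momentum deficit $\delta$ leads to escape within time $O(1/\delta)$, and a perturbation that has grown by a fixed factor in the sense of Theorem 1(a) must escape. For $\mathrm{sech}^2$ solitons on one side of the integrable case, this holds unconditionally, although the solitons are spectrally stable.

Several questions remain open. We have not obtained the constant $\beta$ in (1.1), a matching lower bound on the escape time, or the behaviour after escape. We have not verified (A2) for the example simulated in [9]. Nor have we shown that $U+\epsilon\phi$ stays trapped when $\langle U,\phi\rangle>0$. By Theorem 1(d), such a result needs more information than the sign of the change in momentum.

## Appendix A. Proof of Lemma 3

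**Proof of (3.9).** Apart from end pieces of bounded length, cover $I$ by intervals $J$ of length $T_0$ with $3J\subset I$. Lemma 2 then gives $\overline{\|v\|^2_{\rm loc}}=o(\epsilon)$. By (3.2), the forcing $f=v_t+\partial L_0v$ satisfies $\overline{\|f\|_{H^{-3}}^2}=o(\epsilon)$.

Let $v_\Lambda$ be a smooth truncation of $v$ to frequencies $|k|\lesssim\Lambda$, so that $\|v-v_\Lambda\|_\infty^2\lesssim\Lambda^{-3}\epsilon$. Since $\Omega^{(5)}=120$, van der Corput's lemma bounds the truncated kernel of $e^{-t\partial L_0}$ by $C|t|^{-1/5}$. The $TT^*$ argument gives
$$\int_0^{T_2}\|e^{-t\partial L_0}v_\Lambda(t_0)\|_\infty^2\,dt\lesssim T_2^{4/5}\epsilon .$$
Duhamel's formula on consecutive intervals of length $T_2$ now yields
$$\overline{\|v\|_\infty^2}\lesssim(\Lambda^{-3}+T_2^{-1/5})\epsilon+C(\Lambda,T_2)\,o(\epsilon).$$
Let $\epsilon\to0$, and then let $\Lambda,T_2\to\infty$.

**A multilinear estimate.** For a symbol $M(k_1,\dots,k_n)$ with $n=2$ or $3$, let $M[v]$ be the corresponding multilinear expression in $v$. Suppose that $M$ vanishes where $\varsigma:=\bar k+\sum k_j=0$, for a fixed $\bar k$, and that $|\partial_{k_n}M|\lesssim(1+\max|k_j|)^4$. Then, for $g'\in C_c^\infty$,
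$$\Big|\int ge^{i\bar kx}M[v]\Big|\lesssim\big\|\langle\cdot\rangle^6\widehat{g'}\big\|_{L^1}\,y^{n/2}. \tag{A.1}$$

To see this, write $M=i\varsigma\tilde M$ and integrate by parts, which replaces $g$ by $g'$. (Truncate $g$ first if it is not compactly supported.) If $k$ and $k'$ are the two largest frequencies, then
$$|\tilde M|\lesssim\langle\varsigma\rangle^6\langle k\rangle^2\langle k'\rangle^2 .$$
Apply Cauchy–Schwarz to these two factors, and use $\|\hat v\|_{L^1}\lesssim y^{1/2}$ for a third.

We also use the identity
$$\sum_{j=1}^3\Omega(k_j)=k_1k_2k_3(5\sigma-3),\qquad \sigma=\tfrac12\sum k_j^2,\qquad\text{when }k_1+k_2+k_3=0 . \tag{A.2}$$
Since $\sigma\ge\frac34\max k_j^2$, we have $5\sigma-3\ge\frac34$ whenever some $|k_j|\ge1$. So the resonant wave takes part in no non-trivial three-wave resonance. The symbol of $q$ is $\hat q(k,k')=\alpha_0-\frac{\alpha_1}2(k^2+kk'+k'^2)$.

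**Proof of (3.10).** Choose an even $\omega_0\in C_c^\infty$ equal to $1$ on $\frac12\le|x|\le2$ and to $0$ on $|x|\le\frac14$. Put
$$\omega=r^{-1/2}\omega_0(x/r),\qquad g=\int_0^x\omega^2,\qquad w=\Pi v,\qquad \mathcal E=\epsilon r^{-3}+\epsilon^{3/2}r^{-1}+\epsilon^{3/2}\|v\|_\infty .$$
Apply $\Pi$ to (3.1) and compute as in (3.5). The term containing $\rho$ is $O(\epsilon r^{-3})$, because $|g|\lesssim|x|^3r^{-3}$. Hence
$$\frac d{dt}\int gw^2=\int\omega^2(5w_{xx}^2-3w_x^2-cw^2)-2\int gw\,\Pi\partial q(v)+O(\mathcal E). \tag{A.3}$$

Integration by parts shows that the first integral equals $\langle\Omega'(-i\partial)\omega w,\omega w\rangle+O(\epsilon r^{-3})$. Outside a small fixed neighbourhood of the support of $\Pi$, the Fourier transform of $\omega w$ is $O(r^{-n}\epsilon^{1/2})$ in $L^2$ for every $n$. So this integral is at least $c_0F_r-C\epsilon r^{-3}$, with $c_0>0$.

The cubic term in (A.3) is $\int gM_1[v]$, where $M_1$ is the symmetrization of
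$$-2i(k_2+k_3)\,\Pi(k_1)\,\Pi(k_2+k_3)\,\hat q(k_2,k_3).$$
To remove it, define
$$M_0(k_1,k_2)=\frac23\Big(\alpha_0-\frac{\alpha_1}2\sigma\Big)\frac{\sum_jk_j\Pi(k_j)^2}{k_1k_2k_3(5\sigma-3)},\qquad k_3=-k_1-k_2 .$$
The sum in the numerator vanishes on the lines $k_j=0$ and near the origin. On its support, $5\sigma-3\ge\frac34$. Thus $M_0$ is smooth. It is supported in three strips and is $O(|k|^{-2})$ together with all its derivatives. It therefore lies in every $H^n(\mathbb R^2)$. Regarded as a trilinear symbol independent of $k_3$, it has the representation
$$M_0[v](x)=v(x)\int\mathcal K(z)\,v(x+z_1)\,v(x+z_2)\,dz,\qquad\int\langle z\rangle|\mathcal K|\,dz<\infty .$$

By (A.2), the symbol $M_1-iM_0\sum\Omega(k_j)$ vanishes where $\sum k_j=0$. By (A.1), the linear part of $\frac d{dt}\int gM_0[v]$ cancels $\int gM_1[v]$ up to $O(\epsilon^{3/2}/r)$.

The term $av_x$ contributes $-a\int g'M_0[v]=O(\epsilon^2/r)$. In the terms containing $\partial(\rho-N(v))$, move the derivative to the other factors. Since $\|N(v)\|\lesssim\epsilon$, the terms with $N$ are $O(\epsilon^{3/2}\|v\|_\infty)$. Since $|g|+|g'|\lesssim\langle x\rangle/r$, the terms with $\rho$ are $O(\epsilon^{3/2}/r)$ by (3.2). Altogether,
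$$\frac d{dt}\int g\big(w^2+M_0[v]\big)\ge c_0F_r-C\mathcal E .$$
The integral on the left is $O(\epsilon)$. Averaging over $I$ and using (3.9) gives (3.10).

**Proof of (3.11).** Fix a large power of two, $r_0$. The part of $\zeta_RW$ carried by $\zeta_{r_0}$, and the decaying part of $W$, contribute $O(C(r_0)\|v\|_{\rm loc}^2)$. This has average $o(\epsilon)$. It remains to treat
$$\int ge^{ik_rx}q(v),\qquad g=(\zeta_R-\zeta_{r_0})\mathbf 1_{\pm x>0}.$$

Let $\tilde g=\zeta_{2R}-\zeta_{r_0/2}$, which equals $1$ on the support of $g$. Summing $rF_r$ over dyadic $r\in[r_0,2R]$ and using (3.10), we get
$$\overline{\|\tilde g\Pi v\|^2}\lesssim\epsilon r_0^{-2}+o(\epsilon).$$
Also $\|\tilde g\Pi v\|_{H^4}^2\lesssim\epsilon$. By interpolation, replacing $q(v)$ by $q(v-\Pi v)$ changes the average by $O(\epsilon r_0^{-1/2})+o(\epsilon)$.

Now put $k'=-k-k_r$ and
$$M_2(k)=\frac{\hat q(k,k')\,(1-\Pi(k))\,(1-\Pi(k'))}{\Omega(k)+\Omega(k')}.$$
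By (A.2), the denominator vanishes only at $k=0$ and $k'=0$. The numerator vanishes identically near both points. So $M_2$ is smooth and $O(k^{-2})$. Apply (A.1) with $n=2$ and $\bar k=k_r$ to obtain
$$\int ge^{ik_rx}q(v-\Pi v)=i\frac d{dt}\int ge^{ik_rx}\,v\,M_2(-i\partial)v+O\big(\epsilon/r_0+\epsilon^{1/2}\|f\|_{H^{-3}}\big).$$
The right-hand side has average $O(\epsilon/r_0)+o(\epsilon)$. Since $r_0$ is arbitrary, (3.11) follows. ∎

## Appendix B. Proof of Lemma 5

We combine the local conservation laws for energy and momentum so that the flux through a fast front has a sign.

Since $\Omega'(k_r)>0$, there is $k_*\in(1,k_r)$ with $V:=5k_*^4-3k_*^2>c$. Put $h=k_*^4-k_*^2<c$ and
$$z(v)=\tfrac12(v_{xx}^2-v_x^2-hv^2)+\tfrac{\alpha_0}3v^3-\tfrac{\alpha_1}2vv_x^2+\tfrac{\alpha_3}4v^4 .$$
Then $\int z=E(v)+\frac12(c-h)\|v\|^2$, so (3.4) gives
$$c_0\,y\le\int z+C(\eta+\|v\|_{\rm loc}^2). \tag{B.1}$$
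The symbol of the flux is
$$\Sigma(k)=(k^4-k^2-h)(5k^4-3k^2-V)=(k^2-k_*^2)^2(k^2+k_*^2-1)(5k^2+5k_*^2-3). \tag{B.2}$$
It is non-negative because $k_*>1$.

Fix a time $t_1$. For $t\ge t_1$, let
$$s=T_1+t-t_1,\qquad\ell=s^{2/3},\qquad X'=V-c-a,\qquad X(t_1)=(V-c)T_1 .$$
Then $X\ge\frac12(V-c)s$ for small $d_0$. Put
$$\theta=\frac{x-X}\ell,\qquad g=\tfrac12(1+\tanh\theta),\qquad\omega=\sqrt{g_x},\qquad Y=\int g\,z(v),$$
and
$$f=\omega v,\qquad\Delta=\|f''+k_*^2f\|_{H^2}.$$
We have $|\partial^j\omega|\lesssim\ell^{-j}\omega$. Hence
$$\sum_{j\le4}\|\omega\partial^jv\|^2\lesssim\|f\|_{H^4}^2\lesssim\Delta^2+y/\ell .$$

Let $\mathcal M=v_{xxxx}+v_{xx}+N(v)$, so that $v_t=-\mathcal M_x+(c+a)v_x+\rho_x$. The variational derivative of $Y$ is $g(\mathcal M-hv)+Z$, where
$$Z=2g_xv_{xxx}+g_{xx}v_{xx}+g_x(1+\alpha_1v)v_x .$$
Also $v\mathcal M_x=j_x$, with
$$j=vv_{xx}-\tfrac12v_x^2+vv_{xxxx}-v_xv_{xxx}+\tfrac12v_{xx}^2+j_3 .$$
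Therefore
$$Y'=\int\Big[g_x\big(\tfrac12\mathcal M^2-hj-Vz\big)+\mathcal MZ_x\Big]-\ell'\int\theta g_xz+\int\big[g(\mathcal M-hv)+Z\big]\rho_x . \tag{B.3}$$

*First integral.* Commuting $\omega$ with the derivatives shows that its quadratic part is $\frac12\langle\Sigma(-i\partial)f,f\rangle+O(\ell^{-1}\|f\|_{H^4}^2)$. Each monomial of higher degree has at most two factors of differential order $\geq2$, and none of order above $4$. These terms are $O(y^{1/2}\|f\|_{H^4}^2)$. By (B.2), the first integral is at least
$$c_0\Delta^2-C(\ell^{-1}+y^{1/2})(\Delta^2+y/\ell).$$

*Second integral.* We use
$$v_{xx}^2-v_x^2-hv^2=(v_{xx}+k_*^2v)\big(v_{xx}+(1-k_*^2)v\big)-(vv_x)_x$$
and $|\theta|\omega\lesssim\ell^{-1/2}$. This gives
$$\Big|\int\theta g_xz\Big|\lesssim\ell^{-1/2}y^{1/2}\Delta+\ell^{-2}y+\ell^{-1}y^{3/2}.$$

*Third integral.* Every coefficient is $O(ge^{-\kappa|x|})$. The products $v_{xxxx}v_{xxx}$ and $v_{xxx}^2$ can be integrated by parts until one factor has order at most $2$ and the other has order at most $4$. Since $g/\omega=(\ell/2)^{1/2}e^\theta$, the function $ge^{-\kappa|x|}/\omega$ is $O(\ell^{1/2}e^{-X/\ell})=O(s^{-2})$ in $L^2\cap L^\infty$. So this integral is $O(s^{-2}y^{1/2}\|f\|_{H^4})$.

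Both $\ell^{-2}$ and $\ell'^2/\ell$ are $O(s^{-4/3})$. For large $T_1$ and small $d_0$, we can absorb all terms containing $\Delta$ and obtain
$$Y'\ge-C\big(s^{-4/3}y+s^{-2/3}y^{3/2}\big).$$
Since $|Y|\lesssim y$, this bounds $Y(t_1)=\int g(x,t_1)z$ above by $Cy(t_1+s_+)$ plus the forward part of the integral in Lemma 5.

The symmetry $(x,t)\mapsto(-x,-t)$ gives the corresponding bound for $\int g(-x,t_1)z$, in terms of $y(t_1-s_-)$ and the backward part of the integral. Finally,
$$|1-g(x,t_1)-g(-x,t_1)|\le C(T_1)\langle x\rangle^{-2}.$$
Adding the two bounds and using (B.1) proves the lemma. ∎

## Appendix C. Proof of Theorem 2(b)

We use the squared eigenfunctions of the KdV equation [18]. The calculation at the threshold is an edge bifurcation in the sense of [19].

Put $\nu=p-20$. By (4.1),
$$L=L_*+\nu Q,\qquad Q=\partial S\partial-8S+18S^2,\qquad QS'=0 .$$
Define
$$\Psi_\mu=e^{\mu x}(2\tanh x-\mu)^2,\qquad\phi_\mu=\Psi_\mu',\qquad D(\mu)=\mu(\mu^2-4)(\mu^2+k^2).$$
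One checks that $\Psi_\mu'''+8S\Psi_\mu'+4S'\Psi_\mu=\mu^2\Psi_\mu'$. For $\phi=\phi_\mu$, the quantities in (4.2) are
$$f=\mu(\mu^2-4)\Psi_\mu,\qquad 4w=f''+(8S-\mu^2)f .$$
Hence $L_*\phi_\mu=D(\mu)\Psi_\mu$. The functions $\phi_0$ and $\phi_{\pm2}$ are multiples of $S'$.

Suppose $(L\phi)'=\lambda\phi$ with $0\neq\phi\in L^2$ and $\lambda\ne0$. Then $\phi$ decays exponentially. By the reflection $x\mapsto-x$, we may assume ${\rm Re}\,\lambda\ge0$.

Divide the roots of $D(\mu)=\lambda$ into left and right roots by the sign of their real parts. Since $\phi$ decays at both ends, an imaginary root may be assigned to either side. We assign simple imaginary roots by continuity from ${\rm Re}\,\lambda>0$, and put a double root wholly on one side. Let $\Gamma_-$ and $\Gamma_+$ be the sums of the residues, at the left and right roots respectively, of
$$\frac{\phi_\mu(x)\,\phi_{-\mu}(x')}{\mu(\mu^2-4)^2\,(D(\mu)-\lambda)} .$$
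Put $\Gamma=\Gamma_-$ for $x>x'$ and $\Gamma=-\Gamma_+$ for $x<x'$.

At a root, $\phi_\mu$ solves the unperturbed equation and $\Psi_{-\mu}$ solves its adjoint. Their bilinear concomitants are constant and can be evaluated at infinity. They vanish for different roots and equal $D'(\mu)\mu(\mu^2-4)^2$ for the same root. Variation of constants and one integration by parts give
$$\phi(x)=\nu\int\Gamma(x,x')\,Q\phi(x')\,dx' . \tag{C.1}$$
The residue form also covers double roots. The sum $\Gamma_-+\Gamma_+$ is the $x'$-derivative of the Cauchy function of $\partial L_*-\lambda$. So it is entire in $\lambda$, and $\Gamma$ is $C^2$ in $x$.

We use the norm $\|\phi\|_*=\sup\langle x\rangle^{-2}(|\phi|+|\phi'|+|\phi''|)$. Call a kernel *regular* if it and its first two $x$-derivatives are $O(\langle x\rangle^2\langle x'\rangle^2)$, uniformly in $\lambda$. A regular kernel contributes $O(|\nu|\,\|\phi\|_*)$ to (C.1).

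Left and right roots can collide only at $\mu=\pm ik_0$, where $5k_0^4-3bk_0^2=4k^2$. This leaves three cases.

**1. $\lambda$ is away from $0$ and from $D(\pm ik_0)$.** We have $|e^{\mu(x-x')}|\le1$ in each term of $\Gamma$. For large $\lambda$, each residue and its first two $x$-derivatives are $O(|\lambda|^{-1/5})$. So $\Gamma$ is regular, and (C.1) is impossible for small $\nu$.

**2. $\lambda$ is near $0$.** The roots near $0$ and $\pm2$ produce poles in $\lambda$ of orders at most one and two. Since $\Gamma_-+\Gamma_+$ is entire, the principal part of $\Gamma$ is the same for $x>x'$ as for $x<x'$. It involves only $\phi_0(x)\phi_0(x')$ and the first two Taylor coefficients of $\phi_\mu(x)\phi_{-\mu}(x')$ at $\mu=\pm2$. So each of its terms has a factor $S'(x)$ or $S'(x')$. The remainder is regular, by Taylor's formula.

The terms with $S'(x')$ drop out of (C.1), because $QS'=0$. Hence $\phi={\rm const}\cdot S'+\chi$, where $\chi$ is the contribution of the regular remainder. As $Q\phi=Q\chi$, we get $\|\chi\|_*\lesssim|\nu|\,\|\chi\|_*$. So $\chi=0$, which contradicts $\lambda\ne0$.

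**3. $\lambda$ is near $D(ik_0)$.** The case of $D(-ik_0)$ follows by conjugation. If $\lambda=D(ik_0)$, the kernel is regular, and we argue as in case 1. Otherwise there is a left root $ik_0+\varepsilon$, with ${\rm Re}\,\varepsilon\le0$, and a right root $ik_0-\varepsilon+O(\varepsilon^2)$. Therefore
$$\Gamma=\frac{\phi_{ik_0}(x)\,\phi_{-ik_0}(x')}{\Theta\,\varepsilon}+\text{regular},\qquad \Theta=k_0^2(20k_0^2-6b)(k_0^2+4)^2>0 .$$
Normalize $\|\phi\|_*=1$ and put $\alpha=\int\phi_{-ik_0}Q\phi$. Then (C.1) gives
$$\phi=\theta\phi_{ik_0}+O(\nu),\qquad\theta=\frac{\nu\alpha}{\Theta\varepsilon}.$$
Thus $|\theta|\gtrsim1$ and $\alpha=\theta\mathcal I+O(\nu)$, where $\mathcal I=\int\phi_{-ik_0}Q\phi_{ik_0}$. It follows that
$$\Theta\,\varepsilon=\nu\,\big(\mathcal I+O(\nu)\big). \tag{C.2}$$

With $n_0=k_0^2(k_0^2+4)^2$, direct expansion gives
$$|\phi_{ik_0}|^2=n_0+16S'^2,\qquad|\phi_{ik_0}'|^2=n_0(k_0^2+8S)+16S''^2 .$$
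The terms in $S'^2$ and $S''^2$ contribute $16\langle S',QS'\rangle=0$ to $\mathcal I$. Hence
$$\mathcal I=n_0\int\big(10S^2-(k_0^2+8)S\big)\,dx=-n_0\Big(2k_0^2+\frac83\Big)<0 .$$
For small $\nu<0$, (C.2) then gives ${\rm Re}\,\varepsilon>0$, a contradiction. All the bounds above are locally uniform in $b$. ∎

## References

1. S. Kichenassamy and P. J. Olver, Existence and nonexistence of solitary wave solutions to higher-order model evolution equations, SIAM J. Math. Anal. 23 (1992), 1141.
2. A. R. Champneys and M. D. Groves, A global investigation of solitary-wave solutions to a two-parameter model for water waves, J. Fluid Mech. 342 (1997), 199.
3. A. R. Champneys, B. A. Malomed, J. Yang and D. J. Kaup, Embedded solitons: solitary waves in resonance with the linear spectrum, Physica D 152 (2001), 340.
4. J. Yang, B. A. Malomed and D. J. Kaup, Embedded solitons in second-harmonic-generating systems, Phys. Rev. Lett. 83 (1999), 1958.
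5. K. Yagasaki and T. Wagenknecht, Detection of symmetric homoclinic orbits to saddle-centres in reversible systems, Physica D 214 (2006), 169.
6. R. Barrio, V. Gelfreich, J. T. Lázaro and J. R. Pacha, Singularly embedded solitons and Stokes phenomenon in the fifth order KdV equation, arXiv:2611.18102.
7. J. Yang, Dynamics of embedded solitons in the extended KdV equations, Stud. Appl. Math. 106 (2001), 337.
8. D. E. Pelinovsky and J. Yang, A normal form for nonlinear resonance of embedded solitons, Proc. R. Soc. Lond. A 458 (2002), 1469.
9. Y. Tan, J. Yang and D. E. Pelinovsky, Semi-stability of embedded solitons in the general fifth-order KdV equation, Wave Motion 36 (2002), 241.
10. A. Comech, S. Cuccagna and D. E. Pelinovsky, Nonlinear instability of a critical traveling wave in the generalized Korteweg–de Vries equation, SIAM J. Math. Anal. 39 (2007), 1.
11. S. Cuccagna and M. Maeda, On orbital instability of spectrally stable vortices of the NLS in the plane, arXiv:1508.03146.
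12. T. Kato, On the Cauchy problem for the (generalized) Korteweg–de Vries equation, Adv. Math. Suppl. Stud. 8 (1983), 93.
13. Y. Martel and F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, Arch. Ration. Mech. Anal. 157 (2001), 219.
14. J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Sharp global well-posedness for KdV and modified KdV on ℝ and 𝕋, J. Amer. Math. Soc. 16 (2003), 705.
15. N. Burq and M. Zworski, Geometric control in the presence of a black box, J. Amer. Math. Soc. 17 (2004), 443.
16. S. Cuccagna, D. Del Santo and M. Maeda, The virial–Kato method and the asymptotic stability of solitons of the generalized Benjamin, Bona and Mahony equation, arXiv:2610.41549.
17. C. E. Kenig and D. Pilod, Well-posedness for the fifth-order KdV equation in the energy space, Trans. Amer. Math. Soc. 367 (2015), 2551; arXiv:1205.0169.
18. R. L. Sachs, Completeness of derivatives of squared Schrödinger eigenfunctions and explicit solutions of the linearized KdV equation, SIAM J. Math. Anal. 14 (1983), 674.
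19. T. Kapitula and B. Sandstede, Edge bifurcations for near integrable systems via Evans function techniques, SIAM J. Math. Anal. 33 (2002), 1117.
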